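\documentclass[a4paper,11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Longtime asymptotics of the two-dimensional generalised\\ parabolic Anderson model:\\ from homogenisation to intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

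\begin{abstract}
We determine the almost-sure growth of solutions to the nonlinear singular equation $\partial_tu=\frac12\Delta u+\sigma(u)\xi$ in $\R^2$, where $\xi$ is a spatial white noise. For a class of nonlinearities ranging from small powers to linear growth we prove the law
\[
\int_1^{u(t,x)}\frac{\mathrm dy}{\sigma(y)\sigma'(y)}\sim\Big(\frac{1-\theta}{2\pi}+\theta\chi\Big)\,t\log t ,\qquad t\to\infty .
\]
Here $\theta\in[0,1]$ measures how close $\sigma$ is to being linear, and $\chi$ is twice the best constant in Ladyzhenskaya's inequality. If $\sigma(u)=u^\gamma$ at infinity with $\gamma<1$, then $\theta=0$ and the solution itself, not just its logarithm, is asymptotically deterministic. The case $\theta=1$ contains the theorem of K\"onig, Perkowski and van Zuijlen on the linear equation. The transition between the two takes place along the family $\sigma(u)=u(\log u)^{-a}$.
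\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the effect of a nonlinearity on the intermittent growth of the parabolic Anderson model. Section~\ref{s:model} presents the equation, and Section~\ref{s:strategy} explains the answer and the method. The results are stated in Section~\ref{s:results} and compared with the literature in Section~\ref{s:remarks}.

\subsection{The generalised parabolic Anderson model and intermittency}\label{s:model}

Let $\xi$ be a white noise on $\R^2$. The \emph{generalised parabolic Anderson model} (gPAM) is the equation
\begin{equation}\label{e:gpam}
\partial_tu=\tfrac12\Delta u+\sigma(u)\,\xi\quad\text{on }(0,\infty)\times\R^2,\qquad u(0,\cdot)=1 .
\end{equation}
It was one of the first equations treated by regularity structures \cite{Ha14} and by paracontrolled distributions \cite{GIP15}, and it has to be renormalised. Fix an even smooth probability density $\varphi$ supported in the unit ball, let $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ and $\xi_\eps=\varphi_\eps*\xi$, and fix $c_0\in\R$. The meaning of \eqref{e:gpam} is the limit $\eps\downarrow0$ of
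\begin{equation}\label{e:moll}
\partial_tu_\eps=\tfrac12\Delta u_\eps+\sigma(u_\eps)\xi_\eps-c_\eps\,\sigma\sigma'(u_\eps),\qquad u_\eps(0,\cdot)=1,\qquad c_\eps=\tfrac1\pi\log\tfrac1\eps+c_0 .
\end{equation}

For $\sigma(u)=u$ this is the parabolic Anderson model, constructed on $\R^2$ in \cite{HL15}. In that case $u(t,0)$ is the total mass of the solution started from $\delta_0$. K\"onig, Perkowski and van Zuijlen \cite{KPvZ} proved that almost surely, along rational times,
\begin{equation}\label{e:linear}
\log u(t,0)\sim\chi\,t\log t,\qquad
\chi=2\sup_{f\in H^1(\R^2)\setminus\{0\}}\frac{\|f\|_{L^4}^4}{\|\nabla f\|_{L^2}^2\|f\|_{L^2}^2}.
\end{equation}
Their proof combines a Feynman--Kac-type formula and the spectral expansion with the eigenvalue asymptotics of Chouk and van Zuijlen \cite{ChvZ}. The growth is intermittent: it is produced by rare, remote islands on which the operator $\frac12\Delta+\xi$ has an exceptionally large eigenvalue.

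For nonlinear $\sigma$ there is no path representation and no spectral expansion. Since the noise does not depend on time, there is no It\^o calculus either. Even the absence of blow-up for bounded $\sigma$ on the torus was proved only recently \cite{CFW,SZZ}. To our knowledge, the rate of growth has not been identified for any nonlinear $\sigma$.

\subsection{Our main purpose and strategy}\label{s:strategy}

We want to know how fast the solution grows, and how much nonlinearity intermittency can survive. The natural variable turns out to be
\[
\Phi(u)=\int_1^u\frac{\mathrm dy}{\sigma(y)\sigma'(y)} .
\]
Here is a heuristic derivation of the answer. On a spatial scale $d$ the counterterm that matches the noise is $c_{\eps/d}=c_\eps+\frac1\pi\log d$. As long as the noise acts perturbatively up to scale $d$, it therefore leaves behind the drift $\frac1\pi(\log d)\sigma\sigma'(u)$, and $\Phi(u)$ increases at rate $\frac1\pi\log d$. The noise is perturbative up to the scale $1/\beta$, where $\beta=\sigma'(u)$ is the current coupling constant. Suppose that $\beta\approx t^{-(1-\theta)/2}$ at time $t$. The scales below $1/\beta$ then contribute the rate $\frac{1-\theta}{2\pi}\log t$. Above this scale the equation resembles the linear model, observed at the rescaled time $\beta^2t\approx t^\theta$. By \eqref{e:linear}, its islands contribute the rate $\theta\chi\log t$.

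To prove this we use comparison arguments in the spirit of viscosity solutions. The classical ones are useless here, since the equation contains the divergent constant $c_\eps$, and the singular terms have no sign. Our substitute is a local statement, uniform in $\eps$ (Lemma~\ref{l:touch}): a function which touches the solution from one side satisfies the expected differential inequality up to an error that only has to be small \emph{as a distribution}. We apply it to smooth test functions, which produces the constant $\frac1{2\pi}$. We also apply it to logarithms of eigenfunctions of Anderson Hamiltonians with a frozen coupling constant, which produces $\chi$.

The lower bound has an additional difficulty. The estimates are effective only where $u$ is already large, and where $u$ is of order one the noise might pin the solution. We show that a sufficiently large droplet invades the plane, because its front is too steep to be pinned. The Cameron--Martin theorem and ergodicity provide such a droplet somewhere.

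\subsection{Main results}\label{s:results}

\begin{assumption}\label{a:sigma}
The function $\sigma\in C^\infty([0,\infty))$ satisfies $\sigma(0)=0$ and, for some constant $C$,
\[
0<\sigma'\le C,\qquad|\sigma\sigma''|\le C(\sigma')^2,\qquad|\sigma(\sigma\sigma'')'|\le C(\sigma')^3,\qquad \Phi\,|\sigma\sigma''|\le C .
\]
Moreover, the following limit exists:
\[
\theta=\lim_{u\to\infty}\frac{\log\big(\sigma'(u)^2\Phi(u)\big)}{\log\Phi(u)} .
\]
\end{assumption}

Necessarily $\theta\in[0,1]$, see \eqref{e:b2} below. Under this assumption the nonlinearity in \eqref{e:moll} is Lipschitz in $u$, with a constant of order $(\log|x|)^{1/2}$ at infinity. Hence \eqref{e:moll} has a unique classical solution of at most exponential growth, and this solution is positive. We put $\eps_n=2^{-n}$ and
\[
u^-=\liminf_{n\to\infty}u_{\eps_n},\qquad u^+=\limsup_{n\to\infty}u_{\eps_n},\qquad
\kappa=\frac{1-\theta}{2\pi}+\theta\chi,\qquad\varrho=\frac{1+\theta}2 .
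\]
Every solution of \eqref{e:gpam} obtained as a limit of $u_\eps$ lies between $u^-$ and $u^+$. Throughout, $\varrho'=\frac12$ if $\theta=0$, and $\varrho'$ is any number in $(0,\varrho)$ if $\theta>0$.

\begin{theorem}[The $t\log t$ law]\label{t:main}
Under Assumption~\ref{a:sigma}, almost surely and for both signs,
\[
\lim_{t\to\infty}\ \sup_{|x|\le t^{\varrho'}}\Big|\frac{\Phi(u^\pm(t,x))}{t\log t}-\kappa\Big|=0 .
\]
\end{theorem}

Assumption~\ref{a:sigma} is easily checked in the two cases below. In the first, $\Phi(u)\sim u^{2-2\gamma}/(2\gamma(1-\gamma))$ and $\theta=0$. In the second, $\Phi(u)\sim(\log u)^{1+2a}/(1+2a)$ and $\theta=1/(1+2a)$.

\begin{corollary}\label{c:examples}
Let $\sigma$ be smooth with $\sigma(0)=0$ and $\sigma'>0$. The following holds almost surely as $t\to\infty$, uniformly in $|x|\le\sqrt t$.
\begin{enumerate}
\item \textnormal{[Homogenisation]} If $\sigma(u)=u^\gamma$ for large $u$, with $\gamma\in(0,1)$, then
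\[
u^\pm(t,x)\sim\Big(\frac{\gamma(1-\gamma)}\pi\,t\log t\Big)^{\frac1{2-2\gamma}} .
\]
\item \textnormal{[Intermittent growth]} If $\sigma(u)=u(\log u)^{-a}$ for large $u$, with $a\ge0$, then
\[
\log u^\pm(t,x)\sim\Big(\big(\chi+\tfrac a\pi\big)\,t\log t\Big)^{\frac1{1+2a}} .
\]
\end{enumerate}
\end{corollary}

In case (a) the ratio of the maximum to the minimum of the solution over $\{|x|\le\sqrt t\}$ tends to one. Thus any sublinear power removes intermittency on the diffusive scale, although the noise, which has mean zero, still drives the solution to infinity. In case (b) the islands contribute to the leading order for every $a$. Taking $\sigma(u)=u$ gives \eqref{e:linear}.

Theorem~\ref{t:main} is the combination of the following two statements.

\begin{proposition}[Upper bound]\label{p:upper}
Almost surely,
\[
\limsup_{t\to\infty}\frac1{t\log t}\sup_{|x|\le t^{\varrho'}}\Phi(u^+(t,x))\le\kappa .
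\]
\end{proposition}

\begin{proposition}[Lower bound]\label{p:lower}
Almost surely,
\[
\liminf_{t\to\infty}\frac1{t\log t}\inf_{|x|\le t^{\varrho'}}\Phi(u^-(t,x))\ge\kappa .
\]
\end{proposition}

\subsection{Remarks on related work}\label{s:remarks}

The known exact results on the long-time behaviour with static singular noise concern linear equations. Apart from \cite{KPvZ}, these include the work of Chen \cite{Ch14} on more regular Gaussian noises, of Ghosal and Yi \cite{GY} on white noise in dimensions two and three, and of Kim, Kim and Yi \cite{KKY} on spatial averages in dimension one. For $\theta>0$ we use one result of the linear theory, namely tail bounds for the principal eigenvalue in a square. These go back to \cite{ChvZ}, and we use the version of Hsu and Labb\'e \cite{HsL}. For $\theta=0$ no spectral information is needed.

For the gPAM, the a priori bounds of Chandra, Feltes and Weber \cite{CFW} and of Shen, Zhu and Zhu \cite{SZZ} are upper bounds for bounded $\sigma$. The comparison principle was used for global existence in \cite{CFG}. For noise that is white in time, intermittency of nonlinear equations with linearly growing $\sigma$ was established through moment estimates by Foondun and Khoshnevisan \cite{FK}.

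Several of our tools are borrowed. The use of corrected test functions is due to Evans \cite{Ev}, and working with upper and lower limits is an idea of Barles and Perthame \cite{BP}. The removal of the most singular term by subtracting a Gaussian field is taken from \cite{HL15}. The weighted estimate in Section~\ref{s:eigen} is Agmon's \cite{Ag}.

We do not prove that $u^-=u^+$. This is a uniqueness question, on which Theorem~\ref{t:main} does not depend. Nor do we treat bounded or superlinear $\sigma$, fluctuations, or dimension three.

\subsection{Outline of the paper}

Section~\ref{s:test} develops the test-function method on perturbative scales. Section~\ref{s:eigen} extends it to the scales on which islands matter. Propositions~\ref{p:upper} and~\ref{p:lower} are proved in Sections~\ref{s:upper} and~\ref{s:lower}. The probabilistic estimates are collected in Section~\ref{s:gauss}, and two analytic lemmas are proved in the appendices.

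\subsection{Notation}

We write $B(x,r)$ for the closed disc, $B_r=B(0,r)$, $Q(x,r)=x+(-r,r)^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The H\"older--Besov norm of index $s$ on a disc is denoted by $\|\cdot\|_s$; it is the infimum of the norms of all extensions to $\R^2$. We use the standard estimate $\|fg\|_{-1/4}\le C\|f\|_{1/2}\|g\|_{-1/4}$, see \cite[Chapter~2]{BCD}. The mollification parameter is always one of the $\eps_n$. No constant depends on it, and we omit it from the notation of solutions. The constants $c,C$ may change from line to line, and $o(1)$ refers to $t\to\infty$ or to another argument tending to infinity.

\section{Test functions on perturbative scales}\label{s:test}

\subsection{A change of variables}

Let $v=\int_1^u\mathrm dy/\sigma(y)$ and $b(v)=\sigma'(u)$. The map $u\mapsto v$ is a bijection from $(0,\infty)$ to $\R$. It turns \eqref{e:moll} into the case $h=0$, $t_0=0$ of
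\begin{equation}\label{e:v}
\partial_tv=\tfrac12\Delta v+b(v)\big(\tfrac12|\nabla v|^2-c_\eps\big)+\xi_\eps+h,\qquad v(t_0,\cdot)=0 .
\end{equation}
It will be convenient to allow a starting time $t_0\ge0$ and a source $h\in C_{\rm c}^\infty(\R^2)$ with $h\ge0$. \emph{All space-time cylinders are intersected with $[t_0,\infty)\times\R^2$.} By Assumption~\ref{a:sigma},
\begin{equation}\label{e:b1}
0<b\le C,\qquad\inf_{v\le0}b(v)>0,\qquad|b'|\le Cb^2,\qquad|b''|\le Cb^3 .
\end{equation}
For $\nu\in(0,1]$ we set $\Phi_\nu(v)=\int_0^vb(y)^{-\nu}\dd y$. Then $\Phi_1(v)=\Phi(u)$. We call this number the \emph{level}, and write $b[W]$ for the value of $b$ at level $W$. Since $\frac{\mathrm d}{\mathrm dW}\log b[W]=b'=\sigma\sigma''$, we have
\begin{equation}\label{e:b2}
\frac1{b(v)}\le C(1+|v|),\qquad\frac1{b[W]^2}\le C(1+|W|),
\end{equation}
and, as $W\to\infty$,
\begin{equation}\label{e:b3}
b[W]=W^{\varrho-1+o(1)},\qquad\Big|\frac{\mathrm d}{\mathrm dW}\log b[W]\Big|\le\frac CW .
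\end{equation}
For fixed $\eps$, comparison with $\pm(t-t_0)(\langle x\rangle^{1/8}+C)$ shows that on bounded time intervals
\begin{equation}\label{e:infinity}
|\Phi_\nu(v(t,x))|\le C_\eps\langle x\rangle^{1/4} .
\end{equation}
The random constant $C_\eps$ is irrelevant. We use \eqref{e:infinity} only to know that first touching points exist.

\subsection{The noise on a given scale}

Let $G$ be even, supported in $B_1$, smooth outside the origin and equal to $-\frac1\pi\log|y|$ near the origin. Then $\frac12\Delta G=-\delta_0+F$ with $F\in C_{\rm c}^\infty$. For $d\in2^\Z$ and $x\in\R^2$ put
\[
\xi^{d,x}(y)=d\,\xi_\eps(x+dy),\qquad Z=G*\xi^{d,x},\qquad g=F*\xi^{d,x},\qquad\Theta=\tfrac12|\nabla Z|^2-E\tfrac12|\nabla Z|^2 .
\]
The field $\xi^{d,x}$ has the law of $\xi_{\eps/d}$, and
\begin{equation}\label{e:Z}
\tfrac12\Delta Z+\xi^{d,x}=g,\qquad\tfrac12|\nabla Z|^2-c_\eps=\Theta+m,
\end{equation}
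where $m=E\frac12|\nabla Z|^2-c_\eps$. The expectation equals $\frac1\pi\log^+(d/\eps)+O(1)$. Therefore
\begin{equation}\label{e:m}
\tfrac1\pi\log d-C\le m\le\tfrac1\pi\log^+d+C .
\end{equation}
With norms taken on $B_8$, define
\[
N(d,x)=1+\sup_{\eps\in\{\eps_n:\,n\ge0\}}\big(\|Z\|_{3/4}+\|g\|_\infty+\|\Theta\|_{-1/4}^{1/2}\big).
\]

\begin{lemma}\label{l:noise}
There are a constant $C_1$ and an almost surely finite random variable $N_0$ such that for all $d\in2^\Z$ and $x\in\R^2$,
\[
N(d,x)^2\le N_0+C_1\log(2+|x|/d)+C_1\log(2+|\log d|).
\]
\end{lemma}

The proof is given in Section~\ref{s:gauss}.

\subsection{The touching lemma}

The next lemma is deterministic. All functions in it are smooth, but its constants depend only on weak norms. It is proved in Appendix~\ref{s:appA}.

\begin{lemma}\label{l:touch}
For every $M\ge1$ there are $\eta_0,C>0$ with the following property. Let $s_0\in[-1,0)$ and $\cC=[s_0,0]\times B_2$. Let $\tilde\xi$ and $Z$ be functions on $B_2$, let $\tilde b$ be a function on $\R$, let $c\in\R$, and put
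\[
\cN w=\partial_sw-\tfrac12\Delta w-\tilde b(w)\big(\tfrac12|\nabla w|^2-c\big)-\tilde\xi .
\]
Let $w$ satisfy $\cN w=f+e$ on $\cC$, where $\sup_s\|e(s)\|_{-1/4}\le\eta$ for some $\eta\in(0,\eta_0]$. Assume that
\[
\|Z\|_{3/4}+\big\|\tfrac12|\nabla Z|^2-c\big\|_{-1/4}+\sup_s\big(\|\nabla(w(s)-Z)\|_{1/2}+\|\partial_sw(s)\|_\infty\big)\le M,
\]
and that $|\tilde b|+|\tilde b'|+|\tilde b''|\le M$ within distance $1/M$ of $w(0,0)$. Fix a sign $\pm$, and let $\tilde v$ satisfy
\[
\pm(\tilde v-w)\ge-\eta\ \text{ on }\cC,\qquad|\tilde v-w|(0,0)\le\eta .
\]
If $s_0>-1$, assume also that $\pm(\tilde v-w)\ge1/M$ at time $s_0$. Then $\pm(f-\cN\tilde v)\ge-C\eta$ at some point of $\cC$.
\end{lemma}

We apply it after rescaling. Given a point $(t,x)$, a scale $d$ and a number $\beta>0$, let $\alpha=\beta d$ and
\begin{equation}\label{e:rescale}
\tilde v(s,y)=\beta\big(v(t+d^2s,x+dy)-v(t,x)\big),\qquad\tilde b(z)=\beta^{-1}b\big(v(t,x)+z/\beta\big).
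\end{equation}
With $c=\alpha^2c_\eps$ and $\tilde\xi=\alpha\xi^{d,x}$, equation \eqref{e:v} reads $\cN\tilde v=\beta d^2h$. The role of $Z$ in Lemma~\ref{l:touch} is then played by $\alpha Z$.

\subsection{Smooth test functions}

Let $X$ be a smooth function of space and time, and let $P=\Phi_\nu^{-1}(X)$. With $b$ and $b'$ evaluated at $P$, set
\[
\cL_\nu X=b^{\nu-1}\big(\partial_tX-\tfrac12\Delta X\big)-\tfrac12\Big(1+\frac{\nu b'}{b^2}\Big)b^{2\nu}|\nabla X|^2 .
\]
By the chain rule, $b\,\cL_\nu X=\partial_tP-\frac12\Delta P-\frac12b|\nabla P|^2$.

\begin{proposition}\label{p:small}
There are $c_2,C_2>0$, depending only on $\sigma$, $\nu$, $\varphi$ and $c_0$, with the following property. Let $t>t_0$ and $\Phi_\nu(v(t,x))=X(t,x)$. Let $d\in2^\Z$ and write
\[
b_0=b(v(t,x)),\qquad D=\frac1{b_0d},\qquad N=N(d,x),\qquad\cC=[t-d^2,t]\times B(x,2d).
\]
Assume that
\begin{equation}\label{e:star}
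\sup_\cC\Big(b_0^{\nu-1}\big(|\partial_tX|+|\nabla^2X|\big)+b_0^{2\nu}|\nabla X|^2\Big)+N^2+|\log d|\le c_2D^2 .
\end{equation}
If $t-d^2<t_0$, assume also that $|P(t_0,\cdot)|\ge1$ on $B(x,2d)$. Then $b(P)\in[b_0/2,2b_0]$ on $\cC$, and the following holds.
\begin{enumerate}
\item If $\Phi_\nu(v)\ge X$ on $\cC$, then $\cL_\nu X\ge\frac1\pi\log d-C_2ND+h/b(P)$ at some point of $\cC$.
\item If $\Phi_\nu(v)\le X$ on $\cC$ and $h=0$, then $\cL_\nu X\le\frac1\pi\log^+d+C_2ND$ at some point of $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{e:rescale} with $\beta=b_0$, so that $\alpha=1/D$. By \eqref{e:b1} there is a fixed neighbourhood of $0$ on which $\tilde b$ takes values in $[\frac12,2]$ and has bounded first and second derivatives.

Let $\tilde P$ be obtained from $P$ as $\tilde v$ is from $v$, and let $\tilde X=b_0^{1+\nu}(X-X(t,x))$, in the rescaled coordinates. Then $\tilde P=J(\tilde X)$, where $J(0)=0$ and $J'=\tilde b(J)^\nu$. By \eqref{e:star}, the functions $\partial_s\tilde X$, $\nabla\tilde X$ and $\nabla^2\tilde X$ are $O(\sqrt{c_2})$. For small $c_2$, the same is true of $\tilde P$ and of the corresponding derivatives of $\tilde P$. In particular $b(P)/b_0\in[\frac12,2]$. Note also that $\alpha N\le\sqrt{c_2}$ and $\alpha^2|m|\le C$.

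Take $w=\alpha Z+\tilde P$. By \eqref{e:Z},
\[
\cN w=\partial_s\tilde P-\tfrac12\Delta\tilde P-\alpha g-\tilde b(w)\big(\alpha^2\Theta+\alpha^2m+\alpha\nabla Z\cdot\nabla\tilde P+\tfrac12|\nabla\tilde P|^2\big).
\]
This equals $f+e$, where
\[
f=\partial_s\tilde P-\tfrac12\Delta\tilde P-\tilde b(\tilde P)\big(\alpha^2m+\tfrac12|\nabla\tilde P|^2\big)=\alpha^2\tilde b(\tilde P)\,(\cL_\nu X-m).
\]
Every term of $e$ contains one of the factors $\alpha g$, $\alpha^2\Theta$, $\alpha\nabla Z$ or $\tilde b(w)-\tilde b(\tilde P)$. Hence $\|e(s)\|_{-1/4}\le C\alpha N$. Also $|w-\tilde P|\le\alpha N$.

If the cylinder is cut off at time $t_0$, then at that time $|\tilde v-\tilde P|=b_0|P|\ge\frac12b(P)|P|\ge c$, by \eqref{e:b2}. So, for small $c_2$, Lemma~\ref{l:touch} applies with $\eta=C\alpha N$ and with an $M$ that does not depend on $c_2$. We have $\cN\tilde v=\alpha^2\tilde b(\tilde P)h/b(P)$. Dividing the conclusion by $\alpha^2\tilde b(\tilde P)$ and using \eqref{e:m} gives (a) and (b).
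\end{proof}

\section{Growth driven by the principal eigenvalue}\label{s:eigen}

In this section $\theta>0$ and $\delta\in(0,\theta/10)$. For $\beta>0$ let
\[
H_\beta=\tfrac12\Delta+\beta\xi_\eps-\beta^2c_\eps ,
\]
and let $\beta^2\lambda_\eps(O,\beta)$ be the largest Dirichlet eigenvalue of $H_\beta$ in the domain $O$. For $T\in2^\N$ and $\delta'>0$ put
\[
O_T=Q(0,T^{\varrho+3\delta}),\qquad\mathfrak B_T=\big\{(1+T^{-\delta'})^k:k\in\Z\big\}\cap\big[T^{\varrho-1-\delta},T^{\varrho-1+\delta}\big].
\]

\begin{lemma}\label{l:eigen}
There are $C_3>0$, independent of $\delta$, and $\delta'\in(0,\delta/4)$ such that almost surely there is a $T_0$ with the following property. For each $T\in2^\N$ with $T\ge T_0$, for all sufficiently large $n$, and for all $\beta\in\mathfrak B_T$ and $y\in\Z^2\cap O_T$,
\[
\lambda_{\eps_n}(O_T,\beta)\le(\kappa+C_3\delta)\log T,\qquad\lambda_{\eps_n}\big(Q(y,T^{\varrho-2\delta}),\beta\big)\ge(\kappa-C_3\delta)\log T .
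\]
\end{lemma}

\begin{lemma}\label{l:positive}
Let $d\in2^\Z$, $y\in\R^2$ and $\alpha=\beta d$, and suppose that $\alpha^2(N(d,y)^2+|\log d|)\le1$.
\begin{enumerate}
\item The largest Dirichlet eigenvalue of $H_\beta$ in $B(y,d)$ is at least $-Cd^{-2}$.
\item Let $\psi>0$ satisfy $H_\beta\psi=\beta^2f\psi$ in $B(y,8d)$, with $\alpha^2|f|\le1$. Then, on $B_2$,
\[
\big\|\nabla\big(\log\psi(y+d\,\cdot)-\alpha Z\big)\big\|_{1/2}\le C .
\]
In particular, the oscillation of $\log\psi$ on $B(y,2d)$ is at most $C$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Section~\ref{s:gauss} and Appendix~\ref{s:appB}. They allow us to compute the gain of level over a time span $t^{1-\delta}$.

\begin{proposition}\label{p:large}
Let $\delta$ be small, and let $t>t_0$ be sufficiently large, depending only on $\sigma,\delta,N_0$ and $T_0$. Let $T\in2^\N$ satisfy $T\le t<2T$, and let $n$ be so large that the bounds of Lemma~\ref{l:eigen} hold. Let
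\[
\tau=t^{1-\delta},\qquad w\in[t,t(\log t)^3],\qquad|x|\le t^{\varrho+2\delta}.
\]
\begin{enumerate}
\item Let $\ell=\tau\,b[w]/\log t$ and $t-\tau\ge t_0$. If $\Phi_1(v)\ge w$ on $[t-\tau,t]\times B(x,\ell)$, then
\[
\Phi_1(v(t,x))\ge w+(\kappa-2C_3\delta)\,\tau\log t .
\]
\item Let $\ell=t^{\varrho-\delta/2}$ and $h=0$. If $\Phi_1(v(s,y))\le w+(s-t+\tau)(\log t)^3$ on $[t-\tau,t]\times B(x,\ell)$, then
\[
\Phi_1(v(t,x))\le w+(\kappa+2C_3\delta)\,\tau\log t .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: freezing the coupling.} By \eqref{e:b3} we can choose $\beta\in\mathfrak B_T$ with $|\beta/b[w]-1|\le T^{-\delta'}$. Then $\beta=t^{\varrho-1+o(1)}$ and $\beta^2\tau=t^{\theta-\delta+o(1)}$. Let $v_w=\Phi_1^{-1}(w)$. For $|z|\le\beta^2\tau(\log t)^5$, \eqref{e:b3} gives, at the point $v_w+z/\beta$,
\begin{equation}\label{e:frozen}
\Big|\frac b\beta-1\Big|+\frac{|b'|}{\beta^2}\le Ct^{-\delta'},\qquad\Phi_1=w+(1+o(1))\frac z{\beta^2}.
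\end{equation}
We only use scales $d$ with $\beta d$ between two fixed powers of $\log t$. For these, and for $y\in O_T$, Lemma~\ref{l:noise} gives $N(d,y)^2+|\log d|\le C\log t$. Fix $d_*\in2^\Z$ with $\beta d_*\asymp(\log t)^{-4}$.

\emph{Step 2: barriers built from positive solutions.} Let $\psi>0$ satisfy $H_\beta\psi=\beta^2f\psi$ on $B(x,\ell)$, with $|f|\le(\log t)^7$. Let $q$ be a smooth function of space with $|\nabla q|\le\beta t^{-\delta'}$ and $|\nabla^2q|\le\beta^2t^{-\delta'}$ on this disc. For $0<\mu\le C\log t$ consider
\begin{equation}\label{e:barrier}
z(s,y)=\mu\beta^2(s-t+\tau)+\log\psi(y)+q(y),\qquad P=v_w+z/\beta .
\end{equation}
Suppose that $P=v$ at a point $(s_*,y_*)$ with $s_*\ge t-\tau+d_*^2$, $|y_*-x|\le\ell/2$ and $0\le z(s_*,y_*)\le\beta^2\tau(\log t)^4$. Let $\cC=[s_*-d_*^2,s_*]\times B(y_*,2d_*)$. We claim:
\begin{enumerate}[label=(\roman*)]
\item if $f\ge\mu+1$, then $v\ge P$ cannot hold on $\cC$;
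\item if $f\le\mu-1$ and $h=0$, then $v\le P$ cannot hold on $\cC$.
\end{enumerate}
To see this, rescale around $(s_*,y_*)$ as in \eqref{e:rescale}, with $d=d_*$, and apply Lemma~\ref{l:touch} to $\tilde z=z-z(s_*,y_*)$. Its hypotheses hold with a fixed $M$, by Lemma~\ref{l:positive}(b), \eqref{e:b1} and \eqref{e:frozen}. If $\cC$ is cut off at $t_0$, then $v=0$ at that time, which is separated from $P$ by at least $\beta v_w-C\to\infty$ in rescaled units. The equation for $\psi$ gives, in rescaled coordinates,
\[
\cN\tilde z=\alpha^2(\mu-f)-\tfrac12\Delta q-\nabla q\cdot\nabla\log\psi-\tfrac12|\nabla q|^2+\big(1-\tilde b(\tilde z)\big)\big(\tfrac12|\nabla\tilde z|^2-\alpha^2c_\eps\big).
\]
The distributions $\nabla\log\psi$ and $\frac12|\nabla\tilde z|^2-\alpha^2c_\eps$ are bounded in $\|\cdot\|_{-1/4}$, by \eqref{e:Z} and Lemma~\ref{l:positive}(b). Hence all terms after the first have norm at most $Ct^{-\delta'}$. In case (i) we have $\cN\tilde v\ge0$, so Lemma~\ref{l:touch} yields $\alpha^2\le Ct^{-\delta'}$. This is false for large $t$. Case (ii) is symmetric.

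Below we write $\lambda_\pm=(\kappa\pm C_3\delta)\log T$.

\emph{Step 3: proof of (a).} Let $S=(\log t)^3$ and $B_0=B(x,\ell/8+1/\beta)$. Let $\omega$ be smooth with values in $[0,1]$, equal to $0$ on $B(x,\ell/8)$ and to $1$ outside $B_0$. Let $\psi$ be the positive Dirichlet ground state of $H_\beta-\beta^2S^2\omega$ in $O_T$, with eigenvalue $\beta^2\mu_0$, normalised by $\sup_{B_0}\psi=1$. As $\ell=t^{\varrho-\delta+o(1)}$, the disc $B(x,\ell/8)$ contains one of the squares of Lemma~\ref{l:eigen}. Hence $\lambda_-\le\mu_0\le\lambda_+$. We have $H_\beta\psi=\beta^2f\psi$ with $f=\mu_0+S^2\omega\ge\mu_0$.

We chain the oscillation bound of Lemma~\ref{l:positive}(b). Inside $B(x,\ell/8)$ we use $\beta d\asymp1/\log t$, and in the layer of width $O(1/\beta)$ around its boundary we use $\beta d\asymp1/S$. This gives
\begin{equation}\label{e:psi0}
\log\psi(x)\ge-C(\beta\ell\log t+S)\ge-C\beta^2\tau .
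\end{equation}
Let $\phi=\beta S\operatorname{dist}(\cdot,B_0)$. Testing the equation with $e^{2\phi}\psi$ gives
\[
\beta^2\int fe^{2\phi}\psi^2=\langle e^\phi\psi,H_\beta e^\phi\psi\rangle+\tfrac12\int|\nabla\phi|^2e^{2\phi}\psi^2\le\int\big(\beta^2\lambda_++\tfrac12|\nabla\phi|^2\big)e^{2\phi}\psi^2 .
\]
Outside $B_0$ we have $f=\mu_0+S^2$ and $|\nabla\phi|=\beta S$. It follows that $\int e^{2\phi}\psi^2\le2\int_{B_0}\psi^2\le C\ell^2$. By the oscillation bound on the scale $\beta d\asymp1/S$, we obtain $\log\psi\le C_4\log t-\phi$ on $B(x,\ell)$ for some constant $C_4$.

Take $\mu=\mu_0-1$ and $q=-C_4\log t-2$ in \eqref{e:barrier}. Then $z<0$ for $s\le t-\tau+d_*^2$. Also $z<0$ for $|y-x|\ge\ell/2$ and all $s\le t$, since there $\phi\ge c\beta^2\tau(\log t)^2$. Finally, $z\le C\beta^2\tau\log t$ everywhere. By hypothesis $v\ge v_w$. So a first touching point of $P$ and $v$ would be of the kind excluded by (i). Hence $v(t,x)>P(t,x)$, and (a) follows from \eqref{e:psi0} and \eqref{e:frozen}.

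\emph{Step 4: proof of (b).} Cover $B(x,\ell)$ by at most $t^C$ discs $B(y_i,d)$ with centres in $B(x,\ell)$, where $\beta d\asymp1/\log t$. Let $\omega_i$ be smooth with values in $[0,1]$, equal to $1$ on $B(y_i,d)$ and supported in $B(y_i,2d)$. Choose $a_i>0$ such that the largest Dirichlet eigenvalue of $H_\beta+\beta^2a_i\omega_i$ in $O_T$ equals $\beta^2(\lambda_++1)$. By Lemma~\ref{l:positive}(a), $a_i\le C(\log t)^2$.

Let $\psi_i$ be the corresponding positive ground state, with $\|\psi_i\|_{L^2}=1$. Since $H_\beta\le\beta^2\lambda_+$, we have $a_i\int\omega_i\psi_i^2\ge1$. By the oscillation bound, $\psi_i\ge t^{-C}$ on $B(y_i,d)$ and $\psi_i\le t^C$ on $B(x,\ell)$. Therefore $\psi=\sum_i\psi_i$ satisfies, on $B(x,\ell)$ and with some constant $C_5$,
\[
|\log\psi|\le C_5\log t,\qquad H_\beta\psi=\beta^2f\psi,\qquad-C(\log t)^2\le f\le\lambda_++1 .
\]
In \eqref{e:barrier} take $\mu=\lambda_++2$ and
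\[
q(y)=C_5\log t+2+\beta^2\tau(\log t)^4\,|y-x|^2/\ell^2 .
\]
Then $|\nabla q|\le\beta t^{-\delta/2+o(1)}$ and $|\nabla^2q|\le\beta^2t^{-\theta+o(1)}$, as required, and $z\ge2$. By the hypothesis and \eqref{e:frozen},
\[
\beta(v-v_w)\le2\beta^2(s-t+\tau)(\log t)^3 .
\]
So $v<P$ for $s\le t-\tau+d_*^2$ and for $|y-x|\ge\ell/2$. Also $v<P$ at time $t_0$, if this time belongs to the cylinder. A first touching point would be of the kind excluded by (ii). Hence $v(t,x)<P(t,x)$, and (b) follows from \eqref{e:frozen}.
\end{proof}

\section{The upper bound: Proof of Proposition~\ref{p:upper}}\label{s:upper}

Let $\delta>0$ be small, let $\kappa^+\in(\kappa,\kappa+1)$ be chosen below, and put
\[
W(t,x)=\kappa^+t\log t+t\Lambda(t,x),\qquad\Lambda(t,x)=\big\langle x/t^{\varrho+\delta}\big\rangle^{1/2}.
\]
As $\varrho+\delta\le\frac32$, we have for large $t$
\begin{equation}\label{e:W}
\kappa^+\log t+\tfrac14\Lambda\le\partial_tW\le C(\log t+\Lambda),\qquad|\nabla W|\le t^{1-\varrho-\delta},\qquad|\nabla^2W|\le Ct^{-2\delta}.
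\end{equation}
The equation is autonomous, so we may start it at a large time $t_0$, depending on $\delta$, $N_0$ and (if $\theta>0$) $T_0$. Here $h=0$. We show that for each $\bar t$ and all large $n$,
\begin{equation}\label{e:upperclaim}
\Phi_1(v)<W\quad\text{on }[t_0,\bar t]\times\R^2 .
\end{equation}
Otherwise, by \eqref{e:infinity}, there is a first time $t>t_0$ at which equality holds, say at $x$. Write $\Lambda=\Lambda(t,x)$ and $b_0=b(v(t,x))$. The level there exceeds $t$, so $b_0\le t^{\varrho-1+o(1)}$.

\emph{Case 1: $\theta=0$, or $\Lambda\ge(\log t)^2$.} Choose $d\in2^\Z$ such that $D=1/(b_0d)$ lies between $K(\log t+\Lambda)^{1/2}$ and twice this number. Here $K$ is a large constant that does not depend on $\delta$. By \eqref{e:b2},
\[
d^2\le\frac{C\,W(t,x)}{K^2(\log t+\Lambda)}\le\frac t2 .
\]
So $\Lambda(\cdot,\cdot)$ stays within a factor $2$ of $\Lambda$ on the cylinder $\cC$ of Proposition~\ref{p:small}, and $b_0|\nabla W|\le t^{-\delta+o(1)}$ there. Next, $|x|\le t^{\varrho+\delta}\Lambda^2$, so $|x|/d\le t^{\theta+2\delta}\Lambda^3$. Lemma~\ref{l:noise} gives
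\[
N^2\le C\big((\theta+\delta)\log t+\log\Lambda\big).
\]
Thus \eqref{e:star} holds with $\nu=1$ if $K$ is large. Proposition~\ref{p:small}(b) and \eqref{e:W} imply
\begin{equation}\label{e:case1}
\kappa^+\log t+\tfrac18\Lambda\le\tfrac1{2\pi}\log t+C_2ND+C .
\end{equation}
If $\Lambda\ge(\log t)^2$, the right-hand side is $o(\Lambda)$, a contradiction. If $\theta=0$, then $C_2ND\le C_6\sqrt\delta(\log t+\Lambda)$ for large $t$, with $C_6$ independent of $\delta$. So \eqref{e:case1} fails for $\kappa^+=\kappa+2C_6\sqrt\delta$ and small $\delta$.

\emph{Case 2: $\theta>0$ and $\Lambda<(\log t)^2$.} Now $|x|\le t^{\varrho+2\delta}$. With $\tau$ and $\ell$ as in Proposition~\ref{p:large}(b), let $w$ be the maximum of $W(t-\tau,\cdot)$ on $B(x,\ell)$. By \eqref{e:W}, the hypotheses of that proposition are satisfied. Moreover $\ell\,|\nabla W|\le Ct^{1-3\delta/2}=o(\tau)$, so
\[
w\le W(t,x)-(\kappa^+-o(1))\,\tau\log t .
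\]
For $\kappa^+=\kappa+3C_3\delta$, the proposition gives $\Phi_1(v(t,x))<W(t,x)$, a contradiction.

This proves \eqref{e:upperclaim}. Consequently $\Phi(u^+(t,x))\le W(t+t_0,x)$ for all $t\ge0$ and $x\in\R^2$. For $|x|\le t^{\varrho'}$ the right-hand side is $(\kappa^++o(1))\,t\log t$. Letting $\delta\downarrow0$ along a sequence completes the proof.\qed

\section{The lower bound: Proof of Proposition~\ref{p:lower}}\label{s:lower}

In this section $t_0=0$. We fix $\nu\in(0,1]$ so small that $\nu|b'|\le b^2/2$. Then the gradient term in $\cL_\nu X$ is at most $-\frac14b^{2\nu}|\nabla X|^2$. Constants may depend on $\nu$, and $\delta>0$ is small.

\subsection{An expanding droplet}

We define the height $w(t)$ and the radius $L(t)$ of the droplet by
\[
\begin{aligned}
w(t)&=t^{1-\delta^2},&L(t)&=t^{1/2+\delta}&&\text{if }\theta=0,\\
w(t)&=(\kappa-3C_3\delta)\,t\log t,\quad&L(t)&=t^{\varrho-\delta/4}\quad&&\text{if }\theta>0 .
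\end{aligned}
\]
For large $t$, let $X_0(t)$ be the value of $\Phi_\nu$ at level $w(t)$, and put
\begin{equation}\label{e:X}
X(t,x)=X_0(t)-A(t)|x|^2,\qquad A=X_0/L^2 .
\end{equation}
Write $\beta=b[w(t)]$. Since $X_0=\int_0^wb[W]^{1-\nu}\dd W$, we get from \eqref{e:b3} that
\begin{equation}\label{e:X0}
X_0=w\beta^{1-\nu}t^{o(1)},\qquad X_0'=\beta^{1-\nu}w',\qquad|A'|\le At^{-1+o(1)} .
\end{equation}
In both cases $L^2/(tX_0)$ decays like a power of $t$. Hence $|A'|=o(A^2)$.

Fix $n_0$ and $T_0$ such that the following event $\cG$ has positive probability: $N_0\le n_0$ and, if $\theta>0$, the conclusion of Lemma~\ref{l:eigen} holds with this $T_0$.

\begin{lemma}\label{l:droplet}
There are deterministic $t_1>0$ and $h_*\in C_{\rm c}^\infty(\R^2)$, $h_*\ge0$, such that the following holds on $\cG$. For each $\bar t$ and all large $n$, the solution of \eqref{e:v} with source $h=\varphi_{\eps_n}*h_*$ satisfies $\Phi_\nu(v)>X$ on $[t_1,\bar t]\times\R^2$.
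\end{lemma}

\begin{proof}
Let $t_1$ be large. We keep \eqref{e:X} for $t\ge t_1/2$, and extend $X_0$ and $A$ smoothly to $[0,t_1/2]$ as follows. For $X_0$ we only require $X_0(0)\le\Phi_\nu(-1)$. We replace $A(t)$ by $A(\varsigma(t))$, where $\varsigma$ is smooth, $\varsigma\ge t_1/4$, $0\le\varsigma'\le1$, and $\varsigma(t)=t$ for $t\ge t_1/2$. Then $|A'|/A^2$ is uniformly small if $t_1$ is large.

Initially $\Phi_\nu(v)=0>X$. Suppose that the inequality fails before time $\bar t$. By \eqref{e:infinity} there is a first time $t$ at which equality holds, say at $x$. Put
\[
b_0=b(v(t,x)),\qquad p=b_0^\nu|\nabla X(t,x)| .
\]
Steps 1--4 exclude $t\ge t_1$ for every source $h\ge0$, and they determine $t_1$. Step 5 excludes $t<t_1$ and determines $h_*$.

\emph{Step 1: the basic inequality for $t\ge t_1$.} Let $r=|x|/L$ and $B=b_0/\beta$. The level at $(t,x)$ is at most $w$, so $B\ge t^{-o(1)}$. Choose $d\in2^\Z$ such that $D=1/(b_0d)$ lies between $K(p+\sqrt{\log t})$ and twice this number, with a large constant $K$ independent of $\delta$. Since $d\le t^{o(1)}/\beta$, both $d^2/t$ and $d/L$ are at most a negative power of $t$.

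Let $\cC$ be the cylinder of Proposition~\ref{p:small}, and let $\mathcal E=\sup_\cC b_0^{\nu-1}(|\partial_tX|+|\nabla^2X|)$. By \eqref{e:X0},
\begin{equation}\label{e:sizes}
p=B^\nu r\,\frac{\beta w}L\,t^{o(1)},\qquad b_0^{\nu-1}|\nabla^2X|\le\frac w{L^2}\,t^{o(1)}=o(1),\qquad\mathcal E\le\frac wt(1+r^2)\,t^{o(1)}+o(1).
\end{equation}
In particular, $b_0^\nu|\nabla X|=(1+o(1))p+o(1)$ on $\cC$. Whenever \eqref{e:star} holds, Proposition~\ref{p:small}(a) therefore gives
\begin{equation}\label{e:basic}
4\mathcal E+1-\tfrac1{20}p^2\ \ge\ \tfrac1\pi\log d-C_2ND .
\end{equation}

\emph{Step 2: steep points.} Suppose that
\begin{equation}\label{e:steep}
p\ge\log t,\qquad r\le p,\qquad\mathcal E=o(p^2).
\end{equation}
By Lemma~\ref{l:noise}, $N^2+|\log d|\le C(\log t+\log p)=o(p^2)$. Hence \eqref{e:star} holds if $K$ is large. The right-hand side of \eqref{e:basic} is at least $-o(p^2)$, which is a contradiction. So \eqref{e:steep} cannot occur.

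\emph{Step 3: the case $\theta=0$.} Here $t^{-2\delta}\le\beta w/L\le1$. Suppose first that $B\ge t^{4\delta/\nu}$. Then $r\ge\frac12$, since $X\ge\frac34X_0$ would force the level to be $w^{1+o(1)}$, and thus $B=t^{o(1)}$. By \eqref{e:sizes}, $p\ge t^\delta(1+r)$, and \eqref{e:steep} holds.

So $B<t^{4\delta/\nu}$. Then $r\le1$, since $X<0$ would imply $b_0\ge c$ and $B\ge t^{1/3}$. By \eqref{e:sizes}, $\mathcal E=o(1)$ and $p\le t^{5\delta}$. Hence $t^{1/2-C\delta}\le d\le\sqrt t$, and Lemma~\ref{l:noise} gives $N^2\le C\delta\log t$. Thus \eqref{e:star} holds, and $C_2ND\le C\sqrt\delta\,(p^2+\log t)$. Now \eqref{e:basic} reads
\[
2-\tfrac1{20}p^2\ge\big(\tfrac1{2\pi}-C\sqrt\delta\big)\log t-C\sqrt\delta\,p^2 ,
\]
which is false for small $\delta$ and large $t$.

\emph{Step 4: the case $\theta>0$.} Here $\beta w/L=t^{\delta/4+o(1)}$. If $r\ge t^{-\delta/16}$, then $p\ge t^{\delta/8}(1+r)$ by \eqref{e:sizes}, and \eqref{e:steep} holds. So $r<t^{-\delta/16}$.

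Let $\tau=t^{1-\delta}$, and consider the region $[t-\tau,t]\times B(0,2t^{-\delta/16}L)$, which contains $\cC$. Let $\underline W=\Phi_1(\Phi_\nu^{-1}(X))$ be the level of the profile. By \eqref{e:X0} and \eqref{e:b3}, in this region
\begin{equation}\label{e:flat}
\underline W=(1+o(1))w,\qquad b[\underline W]=(1+o(1))\beta,\qquad\partial_t\underline W=b^{\nu-1}\partial_tX=(1+o(1))w'(t).
\end{equation}
In particular $\mathcal E=O(\log t)$. By Step 2 we must have $p<\log t$.

Let $\ell=2\tau\beta/\log t=t^{\varrho-\delta+o(1)}$. The cylinder $\cC'=[t-\tau,t]\times B(x,\ell)$ lies in the above region. On $\cC'$,
\[
\beta^\nu|\nabla X|\le(1+o(1))p+\beta\ell\,\frac w{L^2}\,t^{o(1)}\le2\log t,
\]
because $\beta\ell w/L^2=t^{-\delta/2+o(1)}$. Hence $|\nabla\underline W|\le3\beta^{-1}\log t$ on $\cC'$. Together with \eqref{e:flat}, this shows that $w_*=\min_{\cC'}\underline W$ satisfies
\[
w_*\ge\underline W(t,x)-(\kappa-3C_3\delta+o(1))\,\tau\log t .
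\]
We have $\Phi_1(v)\ge w_*$ on $\cC'$. Proposition~\ref{p:large}(a), applied at level $w_*$, gives $\Phi_1(v(t,x))>\underline W(t,x)$. This contradicts the choice of $(t,x)$.

\emph{Step 5: $t<t_1$.} Now $t_1$ is fixed. Since $X(0,\cdot)\le\Phi_\nu(-1)$, Proposition~\ref{p:small} also applies to cylinders that are cut off at time $0$.

Suppose first that $|x|\ge R$, with $R$ large. Then $X<0$ near $(t,x)$, so $c\le b_0\le C$ and $p\asymp A|x|$. Take $D\asymp Kp$. Then $N^2+|\log d|=O(\log|x|)$. On $\cC$ we have $|\partial_tX|+|\nabla^2X|\le C|A'||x|^2+O(1)$, which is a small multiple of $p^2$. So \eqref{e:star} holds and $\cL_\nu X\le-cp^2$ on $\cC$, whereas $\frac1\pi\log d-C_2ND\ge-o(p^2)$ as $|x|\to\infty$. This contradicts Proposition~\ref{p:small}(a) once $R$ is large enough. We fix such an $R$.

Finally, let $|x|\le R$. On $[0,t_1]\times B_{R+1}$, the derivatives of $X$ are bounded, and $b(\Phi_\nu^{-1}(X))$ is bounded above and below. Since $N^2+|\log d|=O(\log(1/d))$ as $d\downarrow0$, there is a deterministic $d\le\frac12$ for which \eqref{e:star} holds. Proposition~\ref{p:small}(a) then shows that $\min_{B_{R+1}}h\le M_*$, with a deterministic constant $M_*$ that does not depend on $h$. Choosing $h_*=M_*+1$ on $B_{R+2}$ gives a contradiction.
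\end{proof}

\subsection{Nucleation, and the conclusion for $\theta>0$}

By the Cameron--Martin theorem, the event $\{\xi-h_*\in\cG\}$ has positive probability. White noise is ergodic under translations by $\Z^2$. So almost surely there is an $x_0\in\Z^2$ such that $\xi'=\xi(x_0+\cdot)-h_*$ belongs to $\cG$.

Now let $v$ be the transform of the solution to \eqref{e:moll}. Then $v(\cdot,x_0+\cdot)$ solves \eqref{e:v} with noise $\xi'$ and source $\varphi_\eps*h_*$. By Lemma~\ref{l:droplet}, for each $\bar t$ and all large $n$,
\begin{equation}\label{e:invasion}
\Phi_\nu(v(t,x))>X(t,x-x_0)\qquad\text{for }t\in[t_1,\bar t],\ x\in\R^2 .
\end{equation}

Let $\theta>0$. If $\delta$ is small and $t$ is large, then $|x|\le t^{\varrho'}$ implies $|x-x_0|\le t^{-\delta/16}L$. By \eqref{e:invasion} and \eqref{e:flat},
\[
\inf_{|x|\le t^{\varrho'}}\Phi(u^-(t,x))\ge(\kappa-3C_3\delta-o(1))\,t\log t .
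\]
Letting $\delta\downarrow0$ along a sequence proves Proposition~\ref{p:lower} in this case.

\subsection{The conclusion for $\theta=0$}

For large $s$ and $|y|\le\frac12L(s)$ we have $X(s,y-x_0)\ge\frac12X_0(s)$. This corresponds to a level $w(s)^{1+o(1)}$. Fix a large $t$ and a point $x_1$ with $|x_1|\le\sqrt t$, and put
\[
s_1=t/\log t,\qquad R=t^{1/2+\delta/2},\qquad w_1=t^{1-3\delta^2}.
\]
By \eqref{e:invasion}, for all large $n$,
\[
\Phi_1(v)>w_1\quad\text{on }[s_1/2,t]\times B(x_1,2R).
\]
For $\kappa^-\in(0,\frac1{2\pi})$, we compare $\Phi_1(v)$ on this cylinder with
\[
W(s,y)=w_1+\kappa^-(s-s_1)\log t-t(\log t)^2\,|y-x_1|^2/R^2 .
\]
We have $W\le w_1$ if $s\le s_1$ or $|y-x_1|\ge R$. So a first touching point $(s,y)$ satisfies $s>s_1$, $|y-x_1|<R$ and $w_1<W(s,y)\le s\log t$. In particular $b_0\le t^{-1/2+2\delta^2}$.

Choose $d\in2^\Z$ with $D=1/(b_0d)$ between $K\sqrt{\log t}$ and $2K\sqrt{\log t}$. Then $d\ge t^{1/2-3\delta^2}$. By \eqref{e:b2}, $d^2\le Cs/K^2\le s/2$. Hence the cylinder $\cC$ of Proposition~\ref{p:small} lies in the region of comparison. On $\cC$,
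\[
b_0|\nabla W|\le t^{-\delta/2+2\delta^2+o(1)}=o(1),\qquad|\nabla^2W|=o(1).
\]
Lemma~\ref{l:noise}, now for the original noise, gives $N^2\le C\delta\log t$. Thus \eqref{e:star} holds with $\nu=1$ if $K$ is large. Proposition~\ref{p:small}(a) yields
\[
\kappa^-\log t+o(1)\ge\big(\tfrac1{2\pi}-C_7\sqrt\delta\big)\log t ,
\]
with $C_7$ independent of $\delta$. For $\kappa^-=\frac1{2\pi}-2C_7\sqrt\delta$ this is impossible, so there is no touching point. We conclude that
\[
\Phi(u^-(t,x_1))\ge\kappa^-(t-s_1)\log t
\]
for all large $t$ and all $|x_1|\le\sqrt t$. Letting $\delta\downarrow0$ along a sequence completes the proof of Proposition~\ref{p:lower}, and with it that of Theorem~\ref{t:main}.\qed

\section{Gaussian calculations: Proofs of Lemmas~\ref{l:noise} and~\ref{l:eigen}}\label{s:gauss}

We write $(Z_\eps,g_\eps,\Theta_\eps)$ for the fields of Section~\ref{s:test} with $d=1$, $x=0$ and an arbitrary $\eps>0$. The second-moment estimates of \cite[Section~1]{HL15} give the following standard fact. There are $c>0$ and a limit $(Z_0,g_0,\Theta_0)$ such that on each fixed disc, for $\eps\le1$,
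\begin{equation}\label{e:rate}
E\big[\|Z_\eps-Z_0\|_{3/4}^2+\|g_\eps-g_0\|_\infty^2+\|\Theta_\eps-\Theta_0\|_{-1/4}^2\big]\le C\eps^c .
\end{equation}
The limit has square-integrable norms, and $E\frac12|\nabla Z_\eps|^2-c_\eps$ converges as $\eps\downarrow0$.

\begin{proof}[Proof of Lemma~\ref{l:noise}]
For $\eps\ge1$ the fields are smooth, and the $L^2(P)$-norms of $\|Z_\eps\|_{3/4}$, $\|g_\eps\|_\infty$ and $\|\Theta_\eps\|_{-1/4}$ are $O(1/\eps)$. For a Gaussian polynomial of degree $k$ with values in a Banach space, the $L^p$-norm is at most $Cp^{k/2}$ times the $L^2$-norm \cite{Bo}. We sum these bounds and \eqref{e:rate} over $\eps\in2^\Z$. This shows that
\[
\sup_{\eps\in2^\Z}\big(\|Z_\eps\|_{3/4}^2+\|g_\eps\|_\infty^2+\|\Theta_\eps\|_{-1/4}\big),
\]
with norms on $B_{10}$, has $L^p$-norm at most $Cp$. It therefore has an exponential tail. By scaling and stationarity, for all $j\in\Z$, $k\in\Z^2$ and $y\ge0$,
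\[
P\Big(\sup_{|x-2^jk|\le2^j}N(2^j,x)^2>y\Big)\le Ce^{-cy}.
\]
Take $y=y_0+C'\log(2+|k|)+C'\log(2+|j|)$ with $C'$ large. The sum of these probabilities over $j$ and $k$ is at most $Ce^{-cy_0}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:eigen}]
By \eqref{e:Z} with $d=1$, the quadratic form of $H_\beta$ at $e^{\beta Z}\phi$ equals
\begin{equation}\label{e:form}
\int e^{2\beta Z}\Big(\big(\beta g+\beta^2(\Theta+m)\big)\phi^2-\tfrac12|\nabla\phi|^2\Big).
\end{equation}
For $\phi\in H_0^1$ of a square we have $|\langle k,\phi^2\rangle|\le C\|k\|_{-1/4}\|\phi\|_{H^1}\|\phi\|_{L^2}$. So the principal eigenvalue is a continuous function of $(Z,g,\Theta,m)$ in the norms of \eqref{e:rate}; see also \cite{MvZ}. By \eqref{e:rate} and the Borel--Cantelli lemma, $\lambda_{\eps_n}(O,\beta)$ converges almost surely to a limit $\lambda(O,\beta)$ for every square $O$ and every $\beta$. For each $T$ only finitely many eigenvalues are involved. It therefore suffices to prove the bounds, with strict inequalities, for the limits.

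The field $\beta^{-1}\xi_\eps(\cdot/\beta)$ has the law of $\xi_{\beta\eps}$, and $c_{\beta\eps}=c_\eps+\frac1\pi\log\frac1\beta$. Hence, with $\lambda_L=\lambda(Q(0,L),1)$,
\begin{equation}\label{e:scaling}
\lambda\big(Q(y,L/\beta),\beta\big)\overset{\rm law}=\lambda_L+\tfrac1\pi\log\tfrac1\beta .
\end{equation}
We use \cite[Theorem~2]{HsL}, which in our normalisation implies the following. For every $\delta>0$ there is a $c>0$ such that for all large $L$,
\begin{equation}\label{e:tails}
P\big(\lambda_L>(\chi+\delta)\log L\big)\le L^{-c},\qquad P\big(\lambda_L<(\chi-\delta)\log L\big)\le\exp(-L^c).
\end{equation}
A different choice of $c_0$ shifts $\lambda_L$ by a constant and does not affect these bounds.

For $\beta\in\mathfrak B_T$, the numbers $\beta T^{\varrho+3\delta}$ and $\beta T^{\varrho-2\delta}$ lie in $[T^{\theta-3\delta},T^{\theta+4\delta}]$, and
\[
\Big|\tfrac1\pi\log\tfrac1\beta-\tfrac{1-\theta}{2\pi}\log T\Big|\le\delta\log T .
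\]
By \eqref{e:scaling} and \eqref{e:tails}, for a suitable $C_3$, each upper bound in the lemma fails with probability at most $T^{-c'}$, and each lower bound with probability at most $\exp(-T^{c'})$. Here $c'>0$ depends only on $\delta$ and $\theta$. The set $\mathfrak B_T$ has at most $CT^{\delta'}\log T$ elements. Choose $\delta'<\min\{c'/2,\delta/4\}$. Then the failure probabilities are summable over $T\in2^\N$.
\end{proof}

\appendix

\section{The corrector equation: Proof of Lemma~\ref{l:touch}}\label{s:appA}

No sign is imposed on $\tilde b$, so by symmetry it suffices to treat the upper sign. Write $y=w-Z$ and $\Theta=\frac12|\nabla Z|^2-c$. Then
\[
\tilde b(w)\big(\tfrac12|\nabla w|^2-c\big)=\mathcal F(y),\qquad\mathcal F(y):=\tilde b(Z+y)\big(\Theta+\nabla Z\cdot\nabla y+\tfrac12|\nabla y|^2\big).
\]

Let $\iota>0$ be a small number, to be chosen depending on $M$. We rescale parabolically around $(0,0)$ by a factor $r=r(M,\iota)$, and subtract $Z(0)$ from $Z$. This multiplies $c,\tilde\xi,f,e$ and $\cN$ by $r^2$. The norms $\|Z\|_{3/4}$, $\|\Theta\|_{-1/4}$, $\|\nabla y\|_{1/2}$, $\|\partial_sy\|_\infty$ and $\|e\|_{-1/4}$ all gain a positive power of $r$. We may therefore assume that the first four are at most $\iota$, and that $w$ stays within distance $C\iota$ of $w(0,0)$.

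Let $\mathcal Y$ be the space of continuous functions on $\cC$ with finite norm $\sup_s\|\cdot\|_{3/2}$. By the product estimate, for $\zeta,\zeta'$ in the ball of radius $\iota$ in $\mathcal Y$,
\begin{equation}\label{e:lip}
\sup_s\|\mathcal F(y+\zeta)-\mathcal F(y+\zeta')\|_{-1/4}\le C_M\,\iota\,\|\zeta-\zeta'\|_{\mathcal Y}.
\end{equation}
Let $\omega$ be a smooth cut-off, equal to $1$ on $B_1$ and supported in the interior of $B_2$. For a constant $K$ to be chosen, put $q(s,x)=K\eta(1+2s-2|x|^2)$. We solve, on $\R^2$,
\begin{equation}\label{e:corrector}
(\partial_s-\tfrac12\Delta)\zeta=\omega\big(\mathcal F(y+q+\zeta)-\mathcal F(y)-e\big),\qquad\zeta(s_0)=0 .
\end{equation}
The heat semigroup at time $s\le1$ maps $\|\cdot\|_{-1/4}$ to $\|\cdot\|_{3/2}$ with norm $O(s^{-7/8})$, which is integrable in $s$. By \eqref{e:lip}, the Duhamel map $\mathcal M$ of \eqref{e:corrector} therefore satisfies, with an absolute constant $C_0$,
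\[
\|\mathcal M\zeta\|_{\mathcal Y}\le C_0\eta+C_M\iota\big(K\eta+\|\zeta\|_{\mathcal Y}\big),\qquad\|\mathcal M\zeta-\mathcal M\zeta'\|_{\mathcal Y}\le C_M\iota\|\zeta-\zeta'\|_{\mathcal Y},
\]
as long as $q+\zeta$ and $q+\zeta'$ have norm at most $\iota$. We normalise the norm of $\mathcal Y$ so that it dominates the supremum norm. Choose $K=4C_0+4$, then $\iota$ small, and then $\eta_0$ small. With these choices $\mathcal M$ is a contraction of the ball of radius $K\eta/2$. Its fixed point $\zeta$ is a classical solution, because the data are smooth.

Put $w'=w+q+\zeta$. On $[s_0,0]\times B_1$, equation \eqref{e:corrector} gives
\[
\cN w'=f+(\partial_s-\tfrac12\Delta)q=f+6K\eta .
\]
If $|x|=1$ or $s=-1$, then $q\le-K\eta$, so $w'\le w-K\eta/2<\tilde v$. If $s_0>-1$, then at time $s_0$ we have $w'\le w+K\eta<\tilde v$, provided $K\eta_0<1/M$. On the other hand, $w'(0,0)\ge w(0,0)+K\eta/2>\tilde v(0,0)$.

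So there is a first time at which $w'$ touches $\tilde v$, and this happens in the interior of $B_1$. At that point the two functions have the same value and the same gradient, and $(\partial_s-\frac12\Delta)(\tilde v-w')\le0$. Hence $\cN\tilde v\le\cN w'=f+6K\eta$ there. Undoing the rescaling gives the claim with $C=6K/r^2$.\qed

\section{Positive solutions: Proof of Lemma~\ref{l:positive}}\label{s:appB}

We rescale $B(y,8d)$ to $B_8$. Then $d^2H_\beta$ becomes $\frac12\Delta+\alpha\xi^{d,y}-\alpha^2c_\eps$. By assumption and \eqref{e:m}, the quantities $\|\alpha Z\|_{3/4}$, $\|\alpha g\|_\infty$, $\|\alpha^2\Theta\|_{-1/4}$ and $\alpha^2|m|$ are bounded by a constant. Part (a) follows from \eqref{e:form}, with $\alpha$ in place of $\beta$, by taking for $\phi$ a fixed bump function supported in $B_1$.

For (b), let $\phi=e^{-\alpha Z}\psi(y+d\,\cdot)$. By \eqref{e:Z},
\[
\tfrac12\operatorname{div}\big(e^{2\alpha Z}\nabla\phi\big)+e^{2\alpha Z}\big(\alpha g+\alpha^2(\Theta+m-f)\big)\phi=0 .
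\]
The distribution $k=\alpha^2e^{2\alpha Z}\Theta$ is bounded in $\|\cdot\|_{-1/4}$. Applying $(1-\Delta)^{-1}$ to an extension of $k$, we can write $k=k_0+\operatorname{div}k_1$, with $k_0$ and $k_1$ bounded in $\|\cdot\|_{3/4}$. Since $\phi\operatorname{div}k_1=\operatorname{div}(k_1\phi)-k_1\cdot\nabla\phi$, the equation takes the form
\[
\operatorname{div}\big(\tfrac12e^{2\alpha Z}\nabla\phi+k_1\phi\big)-k_1\cdot\nabla\phi+k_2\phi=0,\qquad\|k_2\|_\infty\le C .
\]
This equation is uniformly elliptic with bounded coefficients, and the coefficients inside the divergence are bounded in $C^{1/2}$. The Harnack inequality \cite[Theorem~8.20]{GT} gives $\sup_{B_4}\phi\le C\inf_{B_4}\phi$. The interior estimate \cite[Theorem~8.32]{GT} gives $\|\phi\|_{C^{1,1/2}(B_2)}\le C\sup_{B_4}\phi$. Together they bound $\|\nabla\log\phi\|_{1/2}$ on $B_2$.\qed

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

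\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{BP} G.~Barles and B.~Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.} 26:1133--1148, 1988.

\bibitem{Bo} C.~Borell. On polynomial chaos and integrability. \emph{Probab. Math. Statist.} 3:191--203, 1984.

\bibitem{CFG} G.~Cannizzaro, P.~K.~Friz and P.~Gassiat. Malliavin calculus for regularity structures: the case of gPAM. \emph{J. Funct. Anal.} 272:363--419, 2017.

\bibitem{CFW} A.~Chandra, G.~de~Lima Feltes and H.~Weber. A priori bounds for the generalised parabolic Anderson model. arXiv:2402.05544.

\bibitem{Ch14} X.~Chen. Quenched asymptotics for Brownian motion in generalized Gaussian potential. \emph{Ann. Probab.} 42:576--622, 2014.

\bibitem{ChvZ} K.~Chouk and W.~van Zuijlen. Asymptotics of the eigenvalues of the Anderson Hamiltonian with white noise potential in two dimensions. \emph{Ann. Probab.} 49:1917--1964, 2021.

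\bibitem{Ev} L.~C.~Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111:359--375, 1989.

\bibitem{FK} M.~Foondun and D.~Khoshnevisan. Intermittence and nonlinear parabolic stochastic partial differential equations. \emph{Electron. J. Probab.} 14:548--568, 2009.

\bibitem{GY} P.~Ghosal and J.~Yi. Fractal geometry of the PAM in 2D and 3D with white noise potential. arXiv:2303.16063.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{GIP15} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3:e6, 2015.

\bibitem{Ha14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198:269--504, 2014.

\bibitem{HL15} M.~Hairer and C.~Labb\'e. A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20, no.~43, 2015.

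\bibitem{HsL} Y.-S.~Hsu and C.~Labb\'e. Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11, 2023. arXiv:2108.12230.

\bibitem{KKY} K.~Kim, U.~Kim and J.~Yi. Limit theorems for the one-dimensional parabolic Anderson model with white noise potential. arXiv:2609.19971.

\bibitem{KPvZ} W.~K\"onig, N.~Perkowski and W.~van Zuijlen. Longtime asymptotics of the two-dimensional parabolic Anderson model with white-noise potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58:1351--1384, 2022.

\bibitem{MvZ} T.~Matsuda and W.~van Zuijlen. Anderson Hamiltonians with singular potentials. arXiv:2211.01199.

\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for 2D generalized parabolic Anderson model via paracontrolled calculus. arXiv:2402.19137.

\end{thebibliography}

\end{document}
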